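\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\Large\bf Static Spacetimes with Positive Pressure\\ and Vanishing Energy Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A radial pressure with no accompanying energy density is known to produce nearly flat rotation curves. The spherically symmetric solutions of this kind, however, are not asymptotically flat, and their pressure bends light half as much as dark matter would. It is shown that both defects disappear when the symmetry is dropped. Smooth, complete, asymptotically flat static solutions are constructed that have zero energy density, nonnegative pressures, and any given system of concentric coplanar rings as their Newtonian limit. Furthermore, every bounded static region with positive density and pressure, of any shape and field strength, is shown to be a limit of static regions with zero density and positive pressure. Orbits and light rays converge in measure. Rotation curves and light deflection therefore cannot by themselves establish that a halo has any energy density, even under the weak and strong energy conditions. The price is a filamentary source with exponentially thin cores.
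\end{abstract}

\section{Introduction}

The evidence for dark matter in galaxies comes from the orbits of stars and gas and from the bending of light. In General Relativity these respond to all components of the stress-energy tensor, so one may ask how much of the effect attributed to energy density could be due to stress. The extreme possibility is a static source whose energy density $\rho$, as measured by static observers, is zero everywhere. If its pressures are nonnegative, such a source obeys the null, weak and strong energy conditions, though not the dominant one.

Konopka \cite{Konopka} found exact spherically symmetric solutions of this type with a purely radial pressure. Their lapse grows logarithmically, which gives distant orbits a nearly constant speed, and he asked whether such a fluid could stand in for dark matter. The same geometry, or its massless case, was later studied by Gallo and Moreschi \cite{GM} and in mimetic gravity \cite{DR,Gorji}. Other zero-density sources have recently been examined for stars \cite{SV} and in cosmology \cite{Akarsu}.

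The static examples share several difficulties. They are not asymptotically flat, the radial ones have naked singularities, and they do not describe multiple sources. They also lens differently from ordinary matter. Indeed, Bharadwaj and Kar \cite{BK} and Faber and Visser \cite{FV} showed that in a weak field, rotation curves and lensing together determine the density of a halo separately from its pressure.

The present work shows that these difficulties come from spherical symmetry and the weak-field approximation, and not from the vanishing of $\rho$. There are two results. The first is the existence of regular isolated bodies, with any number of components, made only of positive pressure. No such body appears to have been known. The second is that positive pressure alone can imitate the gravitational field of an arbitrary static halo, in its effect on light as well as on matter.

Several earlier ideas enter. A vacuum spacetime that is asymptotically flat and of Levi-Civita type near a ring was found by Thorne \cite{Thorne}, and ring sources with other kinds of matter are treated in \cite{FIU,LBK}. The balance between azimuthal pressure and self-attraction is that of Wheeler's toroidal geon \cite{Wheeler}. Positive mass with $\rho=0$ is familiar from Brill's initial data \cite{Brill}, which are not static. Prescribed lowering of scalar curvature by uniformly small changes goes back to Lohkamp \cite{Lohkamp}, and Chen and Ma \cite{CM} recently approximated every complete metric of nonnegative scalar curvature by scalar-flat ones. Those results achieve $\rho=0$ on a slice but place no sign on the stress needed to hold it static, which is the main difficulty here. The exponential scale of the cores is the critical one in the homogenization theory of Cioranescu and Murat \cite{CioM}.

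Section \ref{s_static} explains the obstruction in spherical symmetry and then constructs the two families of solutions. Their orbits and lensing are studied in Sec.~\ref{s_pheno}. Section \ref{s_disc} describes the mechanism and the limits of the results, and Sec.~\ref{s_concl} gives a summary.

\section{Static Solutions}\label{s_static}

The speed of light and Newton's constant are set to one, and $8\pi$ is absorbed into the stress-energy tensor. A static line element can be written as
\begin{equation}
ds^2=-e^{2U}dt^2+e^{-2U}g ,
\end{equation}
where $g$ is a Riemannian three-metric and $f=e^U$ is the lapse. Einstein's equations give the spatial stress tensor $P$ and the energy density as \cite{Stephani}
\begin{subequations}\label{E}
\begin{align}
P&=G(g)-2\,dU\otimes dU+|dU|^2g, \label{EP}\\
e^{-2U}\rho&=\tfrac12R(g)+2\Delta U-|dU|^2 . \label{Erho}
\end{align}
\end{subequations}
Here $G(g)$ and $R(g)$ are the Einstein tensor and scalar curvature of $g$. A source defined in this way is automatically conserved. The task is thus to arrange $\rho=0$ and $P\ge0$, meaning that all principal pressures are nonnegative.

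With a second orthogonal Killing vector $\partial_\phi$, let $W^2=g_{\phi\phi}$, $\omega=\log W$ and $x=\omega-U$. Then
\begin{equation}
ds^2=e^{2x}d\phi^2+e^{-2x}\left(\sigma-W^2dt^2\right)
\end{equation}
for a two-metric $\sigma$ with Gaussian curvature $K$. The stress splits into an azimuthal pressure $p_\phi$ and a transverse block $P_\perp$. With all operations taken in $\sigma$,
\begin{subequations}\label{F}
\begin{align}
e^{-2x}\rho&=K-|dx|^2, \label{Frho}\\
P_\perp&=W^{-1}\left(\Delta W\,\sigma-\nabla^2W\right)-2\,dx\otimes dx+|dx|^2\sigma, \label{FP}\\
e^{-2x}(\rho+p_\phi)&=\tr P_\perp-2\Delta x-2\langle d\omega,dx\rangle . \label{Fphi}
\end{align}
\end{subequations}
No signs are affected by adding constants to $x$ and $\omega$ or by rescaling $\sigma$.

The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ denote bounds that are uniform in the small parameter. Standard elliptic estimates \cite{GT} are used freely. So is the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map from a box in $\R^n$ to $\R^n$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two $i$-th faces.

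\subsection{Spherical Symmetry}\label{s_sph}

For $ds^2=-f^2dt^2+h^{-1}dr^2+r^2d\Omega^2$, the condition $\rho=0$ gives $h=1-b/r$. The radial and tangential pressures then obey
\begin{equation}
(r^2fp_r)'=2rfp_t,\qquad \left(\frac{f}{\sqrt h}\right)'=\frac{rfp_r}{2h^{3/2}} .
\end{equation}
If the pressures are nonnegative and not identically zero, the first equation shows that $r^2fp_r\ge c$ at large $r$ for some $c>0$. The second then gives $f\ge\frac c2\log r-O(1)$.

The solution of \cite{Konopka} is the borderline case $p_t=0$. Its growth at infinity can be cut off only by negative pressure. An isolated body with $\rho=0$ and $P\ge0$ therefore cannot be spherically symmetric.

\subsection{Vacuum Outside Rings}\label{s_out}

Let $(\varpi,z,\phi)$ be cylindrical coordinates on $\R^3$. Let $\Phi$ be the Newtonian potential of $N$ uniform circles $\{\varpi=R_i,\ z=0\}$ with distinct radii $R_i>0$ and masses $m_i>0$. This subsection and the next prove that, for every sufficiently small $\eps>0$, there is a smooth static spacetime on $\R^4$ with the following properties.
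\begin{itemize}
\item[(A1)] $\rho=0$ everywhere, $P>0$ in $N$ open solid tori, and $P=0$ elsewhere.
\item[(A2)] It is geodesically complete and asymptotically flat, with ADM mass $\eps\sum m_i$.
\item[(A3)] On compact sets that avoid the circles, $U=\eps\Phi+O(\eps^3)$ and $g=\delta+O(\eps^2)$, together with any fixed number of derivatives. Here $\delta$ is the Euclidean metric.
\item[(A4)] In the tori, $f\to e^{-2}$ as $\eps\to0$.
\end{itemize}

Put $\zeta=\varpi+iz$ and $u_i=\eps m_i/(\pi R_i)$. Near the $i$-th circle write $\zeta-R_i=re^{i\vartheta}$ and $l=\log r$, so that $\nabla(\eps\Phi-u_il)=O(\eps|l|)$. For $g=e^{2\gamma}|d\zeta|^2+W^2d\phi^2$, Weyl's vacuum equations are \cite{Stephani}
\begin{equation}\label{weyl}
W_{\zeta\bar\zeta}=0,\qquad \nabla\cdot(W\nabla U)=0,\qquad
2W_\zeta\gamma_\zeta=\cN\equiv W_{\zeta\zeta}+2WU_\zeta^2 ,
\end{equation}
where $\nabla$ is the flat gradient in the half-plane. They are solved in turn.

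\paragraph{The function $W$.} Take
\begin{equation}\label{W}
W=\varpi+\sum_i\kappa_i\log\frac{|\zeta-R_i|}{|\zeta+R_i|},\qquad
\left|\frac{\kappa_i}{R_iu_i^2}-1\right|\le\eps^{5/4},
\end{equation}
with the $\kappa_i$ still to be chosen in the indicated box. Near the $i$-th circle $W=W_i+h_i$. Here $W_i=R_i+\kappa_il+O(\eps^2)$ depends only on $r$, and $h_i=O(r)$ is harmonic with bounded derivatives.

Only the region $l>l_*\equiv-3/\min_ju_j$ will be kept. To define $U$ it is convenient to replace $l$ by $\max(l,l_*)$ in $W$ and $W_i$. The function $B=W/\varpi$ on $\R^3$ then satisfies
\begin{equation}
\|B-1\|_{L^\infty}\lesssim\eps,\qquad \|B-1\|_{L^6}\lesssim\eps^2 .
\end{equation}

\paragraph{The potential $U$.} Define $V_i(r)$ by $rV_i'=R_iu_i/W_i$ and $V_i(1)=0$. Let $V=\sum\beta_iV_i$, where the $\beta_i(r)$ are fixed cutoffs with disjoint supports, equal to one near the circles.

The field $F=B\nabla V-\eps\nabla\Phi$ is $O(\eps|l|)$ near the circles and decays quadratically at infinity. Its norms in $L^2(\R^3)$ and $L^8(\R^3)$ are therefore $O(\eps)$. The projection $\Pi=\nabla\Delta^{-1}\dv$ is bounded on $L^q$ for $1<q<\infty$. So, as in \cite{Meyers}, a Neumann series solves
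\begin{equation}
\nabla v=-\Pi\big[(B-1)\nabla v+F\big],\qquad \|\nabla v\|_{L^2}+\|\nabla v\|_{L^8}\lesssim\eps ,
\end{equation}
with $v\in L^6$ and $|v|\lesssim\eps$. The solution is axisymmetric, even in $z$, and continuous in the $\kappa_i$. The sum $U=V+v$ obeys
\begin{equation}\label{Ueq}
\dv(B\nabla U)=\eps\Delta\Phi ,
\end{equation}
which away from the circles is the second equation in (\ref{weyl}).

Near a circle, Morrey's inequality in the half-plane bounds the oscillation of $v$ on a disc of radius $r$ by $O(\eps r^{3/4})$. Also $\nabla\cdot(W\nabla v)=-\nabla\cdot(h_i\nabla V_i)=O(\eps/r)$ for $l>l_*$. Interior estimates on annuli give
\begin{equation}\label{vest}
r^j|\nabla^jv|\lesssim\eps r^{3/4}\qquad (j\ge1,\ l\ge l_*+1).
\end{equation}

Equation (\ref{Ueq}) also reads $\Delta(U-\eps\Phi)=-\dv[(B-1)\nabla U]$. The bracket is $O(\eps^3)$ in $L^{3/2}$. For the part with $\nabla V$ this holds because $|l|/r$ is locally in $L^{3/2}$, and for the part with $\nabla v$ it is H\"older's inequality. Hence $\|U-\eps\Phi\|_{L^3}\lesssim\eps^3$, and interior estimates give the first half of (A3).

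\paragraph{The function $\gamma$.} The last equation in (\ref{weyl}) is singular where $W_\zeta$ vanishes. Since $2W_\zeta=1+\sum2\kappa_iR_i/(\zeta^2-R_i^2)$, the zeros in the closed half-plane are the $N$ simple real points $\zeta_i=R_i-\kappa_i(1+O(\eps^2))$.

At $\zeta_i$ one has $r\asymp\eps^2$ and $W=R_i+O(\eps^2|\log\eps|)$. By (\ref{vest}), $2(\zeta_i-R_i)U_\zeta=u_i(1+O(\eps^{3/2}))$ there. Thus
\begin{equation}
2(\zeta_i-R_i)^2\,\cN(\zeta_i)=R_iu_i^2-\kappa_i+O(\eps^{7/2}).
\end{equation}
This quantity is real by reflection symmetry. On the $i$-th faces of the box in (\ref{W}), the leading term has size $\eps^{13/4}$ and opposite signs. The $\kappa_i$ can therefore be chosen so that every $\cN(\zeta_i)$ vanishes.

The first two equations in (\ref{weyl}) imply $\cN_{\bar\zeta}=-2W_\zeta|U_\zeta|^2$. Locally, then, $\cN$ is $W_\zeta$ times a smooth function plus a holomorphic function. The latter vanishes at $\zeta_i$, so $\cN/W_\zeta$ is smooth.

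The $\bar\zeta$-derivative of $\cN/W_\zeta$ is real, so the one-form that defines $d\gamma$ is closed. This form is invariant under $z\to-z$, which reverses a small loop around each $R_i$, so its periods vanish. Hence $\gamma$ exists globally.

\paragraph{Axis and infinity.} Near the axis and near infinity, $W$ and its harmonic conjugate are Weyl's canonical coordinates. In them $\gamma$ is replaced by $\gamma_0=\gamma-\log|\nabla W|$, with $\partial_\zeta\gamma_0=WU_\zeta^2/W_\zeta$. This derivative vanishes on the axis, so $\gamma_0=0$ can be imposed there, and the axis is regular. Integrating from the axis gives the second half of (A3).

Near infinity $U$ is a decaying harmonic function of the canonical coordinates, so the metric is asymptotically flat. Its mass is the flux of $B\nabla U$ divided by $4\pi$, which by (\ref{Ueq}) is $\eps\sum m_i$.

\paragraph{The near zone.} Fix a ring and drop its index on $u$, $R$ and $\kappa$. For $l_*+1\le l\le-1/u$, let $\doteq$ denote equality up to terms that, with their derivatives in $l$ and $\vartheta$, are exponentially small in $1/\eps$. By (\ref{vest}),
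\begin{equation}
W\doteq W_i,\qquad x_l\doteq-(Ru-\kappa)/W_i,\qquad x_\vartheta\doteq0 .
\end{equation}
Write $\sigma=e^{2Q}|dw|^2$ with $w=l+i\vartheta$. The traceless part of (\ref{FP}) reads $2W_wQ_w=W_{ww}+2Wx_w^2$. It follows that $Q_\vartheta\doteq0$ and
\begin{equation}
Q_l\doteq\Theta(l)\equiv\frac{(Ru-\kappa)^2}{\kappa W_i}=1-2u-u^2l+O(\eps^{5/4}),\qquad \frac{d\Theta}{dl}=-u^2+O(u^3).
\end{equation}
For each $\nu\in[-2,0]$ there is consequently a unique $l_\nu$ at which $\Theta=1+u^2\nu$. It satisfies
\begin{equation}\label{lnu}
l_\nu=-2/u+O(\eps^{-3/4}).
\end{equation}

Rescale $\sigma$ so that the curve $l=l_\nu$ has length $2\pi$. Introduce Gaussian coordinates in which this curve is $s=1$, $s$ increases outward, and $\vartheta$ now denotes arclength along the curve. Then $\sigma=ds^2+C_e^2d\vartheta^2$, where the subscript marks the exterior solution. On $\frac12\le s\le2$, after subtracting constants from $x$ and $\omega$,
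\begin{equation}\label{collar}
C_e=s+O(u^2),\qquad x_e=-u\log s+O(u^2),\qquad \omega_e=u^2\log s+O(u^3),
\end{equation}
together with derivatives. Moreover $\partial_sC_e\doteq1+u^2\nu$ at $s=1$. All three functions are even in $\vartheta$, continuous in $\nu$, and independent of $\vartheta$ up to exponentially small terms.

\subsection{Interior of a Ring}\label{s_in}

The region $s<1$ is now replaced by matter. Choose a smooth function $a(s)$ with $a=0$ for $s\le\frac13$, $a=1$ for $s\ge1$, and $a'>0$ in between. Define
\begin{equation}
y(s)=\int_s^\infty\frac{2aa'}{s^2}\,ds,\qquad \bar x'=-\frac as,\qquad \bar\omega'=\frac{a^2}{s}+sy ,
\end{equation}
with $\bar x=-\log s$ and $\bar\omega=\log s$ for $s\ge1$. These profiles satisfy
\begin{equation}\label{profiles}
\frac{\bar\omega'}{s}-\bar x'^2=\bar\omega''+\bar x'^2=y,\qquad -\frac{(s\bar x')'}{s}=\frac{a'}{s}.
\end{equation}

Let $\beta(s)$ be a cutoff that vanishes for $s\le\frac12$ and equals one for $s\ge\frac34$. Let $n(s)\ge0$ be a nonzero smooth function supported in $(\frac12,\frac34)$. For $|\lambda|\le u^2$ and $s\ge\frac14$, set
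\begin{equation}
x=u\bar x+\beta\,(x_e+u\log s)+\lambda n\cos\vartheta,\qquad
\omega=u^2\bar\omega+\beta\,(\omega_e-u^2\log s).
\end{equation}
For $\sigma=ds^2+C^2d\vartheta^2$, the condition $\rho=0$ in (\ref{Frho}) is an ordinary differential equation at each $\vartheta$,
\begin{equation}\label{Code}
C_{ss}=-x_s^2\,C-x_\vartheta^2/C .
\end{equation}
It is solved inward with $C=C_e$ for $s\ge1$. This gives a smooth continuation of the exterior with $C=s+O(u^2)$.

\paragraph{Closing the surface.} For $s\le\frac13$ the function $x$ is constant and $\sigma$ is flat. The curve $s=\frac14$ has length element $C\,d\vartheta$ and turning element $C_s\,d\vartheta$. Since these are even in $\vartheta$, it can be capped by a flat convex disc if, at $s=\frac14$,
\begin{equation}
D_0\equiv\frac1{2\pi}\oint C_s\,d\vartheta-1=0,\qquad D_1\equiv\oint C\cos\Psi\,d\vartheta=0 .
\end{equation}
Here $\Psi(\vartheta)=2\pi\int_0^\vartheta C_s\,d\vartheta\big/\oint C_s\,d\vartheta$. Integration of (\ref{Code}) gives
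\begin{equation}
D_0=u^2\Big(\nu+\int_{1/3}^1\frac{a^2}{s}\,ds\Big)+O(u^3).
\end{equation}
The integral lies between $0$ and $\log3$, so $D_0$ has opposite signs at $\nu=-2$ and $\nu=0$.

Next, (\ref{Code}) gives $C=C_0(s)+C_1(s)\cos\vartheta+O(u^4)$, where $C_1''=2u\lambda an'$ and $C_1(1)=C_1'(1)=0$. Then $\Psi=\vartheta+C_1'\sin\vartheta+O(u^4)$, and
\begin{equation}
D_1=\pi\,(C_1-sC_1')\big|_{s=1/4}+O(u^4)=-2\pi u\lambda\int(sa)'\,n\,ds+O(u^4).
\end{equation}
This has opposite signs at $\lambda=\pm u^2$. So $\nu$ and $\lambda$ can be chosen to make both $D_0$ and $D_1$ vanish.

The cap is $O(u^2)$-close to a round disc. On the flat collar $\frac14\le s\le\frac13$, the coordinate $s$ differs from the Euclidean distance to the centre of that disc by $O(u^2)$, with derivatives. Extend $x$ to the cap as a constant. On the collar $\bar\omega=\bar\omega(0)+\frac12y(0)s^2$, so $\omega$ can be extended by interpolating there between $s^2$ and the squared Euclidean distance. The result is smooth and has $\rho=0$.

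\paragraph{Sign of the pressures.} For $s\le\frac34$, including the cap, (\ref{FP}) and (\ref{profiles}) give $P_\perp=u^2y\,\sigma+O(u^3)$. This is positive because $y\ge y(\frac34)>0$. From (\ref{Fphi}),
\begin{equation}
e^{-2x}p_\phi=
\begin{cases}
2ua'/s+2u^2y+O(u^3), & s\le\frac12,\\
2ua'/s+O(u^2), & \frac12\le s\le\frac34 .
\end{cases}
\end{equation}
Both expressions are positive, the second because $a'$ has a positive minimum on $[\frac12,\frac34]$.

On $\frac34\le s<1$ the pressures tend to zero, so relative error bounds are needed. There $A=1-a$ is decreasing, and $y\asymp A$. The difference $x-x_e=u(\bar x+\log s)$ has first derivative $O(uA)$. The difference $\omega-\omega_e=u^2(\bar\omega-\log s)$ has first and second derivatives $O(u^2A)$. By (\ref{Code}) and the monotonicity of $A$, the difference $C-C_e$ and its first derivatives are $O(u^2A)$. Subtracting the vacuum equations from (\ref{F}), and using (\ref{collar}) and (\ref{profiles}), leaves
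\begin{equation}
P_\perp=u^2y\,\sigma+O(u^3A),\qquad e^{-2x}p_\phi=2ua'/s+2u^2y+O(u^3A).
\end{equation}
Both are again positive.

Restoring the constants and filling every ring in this way proves (A1). Discs in the half-plane have been replaced by discs, so space is diffeomorphic to $\R^3$. The spatial metric is complete and $U$ is bounded, which gives geodesic completeness and finishes (A2). In a torus, $U=ul_\nu+O(\eps)$, and (A4) follows from (\ref{lnu}).

\subsection{Straight Filament}\label{s_fil}

To imitate a general halo, it is useful to have a source whose pressure stays strictly positive far outside its core, so that it can absorb errors. Fix $\eta=1/100$, let $u$ be small, and put $r_1=u^{3/4}$. This subsection constructs a smooth cylindrical solution with $\rho=0$ on $r\le r_1$, with potential $U_u(r)$ and metric
\begin{equation}
g_u=dr^2+C^2d\vartheta^2+W^2d\tau^2=\delta+k .
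\end{equation}
It has a core radius $r_0$ with $|\log r_0|\asymp1/u$. In terms of $\bar r=\max(r,r_0)$ and Cartesian derivatives, it obeys
\begin{subequations}\label{fil}
\begin{align}
\bar r^{\,j}|\partial^jk|&\lesssim\bar k\equiv\min\big(u,\ u^{13/8}|\log\bar r|\big) && (j=0,1,2),\label{filk}\\
\bar r^{\,j}|\partial^jU_u|&\lesssim u && (j=1,2),\label{filU}\\
r^j|\partial^j(U_u-u\log r)|&\lesssim u^{13/8} && (j=1,2;\ r\ge r_1/2),\label{filout}\\
P_u&\gtrsim u\,\bar r^{\,-1-2\eta}\,g_u . \label{filP}
\end{align}
\end{subequations}

Use (\ref{F}) with $\tau$ in place of $\phi$ and $\sigma=e^{2Q}(dl^2+d\vartheta^2)$, for $-\infty<l\le L$. The number $L\in[1/u,3/u]$ is chosen below. Dots denote $d/dl$, and $\Theta=\dot Q$. Let $\bar l=\frac12\log(1+e^{2l})$ and $\chi=d\bar l/dl$, and prescribe
\begin{equation}
a=u\chi+u^3\bar l,\qquad Y=Y_1+Y_2,\qquad Y_1=u^4\chi,\qquad Y_2=u^{13/8}\chi\,e^{(1+\eta)(\bar l-L)} .
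\end{equation}
Now solve
\begin{equation}\label{filode}
\dot x=-\frac aW,\qquad \dot\Theta=-\frac{a^2}{W^2},\qquad \Theta\dot\omega=Y+\frac{a^2}{W^2},
\end{equation}
with $\Theta=W=1$ at $l=-\infty$. In the variable $e^{2l}$ this system is regular, so the axis is smooth. The integrals of $a^2$ and $Y$ are $O(u)$, so the solution exists up to $L$, with $\Theta$ and $W$ equal to $1+O(u)$. Equation (\ref{Frho}) gives $\rho=0$.

Here $C=We^{Q-2x}$ and $dr=C\,dl$. The eigenvalues of $P_u$ relative to $g_u$ are $Y/C^2$, $T/C^2$ and $Z/C^2$, where $T=\ddot\omega+\dot\omega^2-Y$. Differentiating (\ref{filode}) and using (\ref{Fphi}) gives
\begin{equation}
\Theta T=\dot Y-(\Theta-\dot\omega)Y+\frac{2a\dot a}{W^2},\qquad Z=Y+T+\frac{2\dot a}{W}.
\end{equation}
Since $\dot\chi=2\chi(1-\chi)$, one has $\dot Y_1+2a\dot a\ge2Y_1$ and $\dot Y_2\ge(1+\eta)Y_2$. Hence $\Theta T\ge(\eta-O(u))Y$, and all three eigenvalues are $\gtrsim Y/C^2$.

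The opening of the cone is $C'=dC/dr=\Theta+\dot\omega+2a/W$. At the outer end,
\begin{equation}
C'|_{l=L}=1+2u-u^2L+O(u^{13/8}).
\end{equation}
By continuity there is an $L=2/u+o(1/u)$ for which this equals one. Normalize so that $r=r_1$ and $W=1$ at $l=L$, and put $r_0=r_1e^{-L}$.

Because $C'=1+O(u\chi)$ and $L\asymp1/u$, one has $\bar r\asymp r_1e^{\bar l-L}$ and $\chi/C^2\asymp\bar r^{-2}$. Therefore
\begin{equation}
\bar r^{\,2}P_u\gtrsim\big(u^4+u^{7/8}\,\bar r^{\,1+\eta}\big)g_u .
\end{equation}
The first term exceeds $u\bar r^{\,1-2\eta}$ when $\bar r\le u^4$. The second does so when $\bar r\ge u^4$, since $\frac78+12\eta<1$. This proves (\ref{filP}).

Integrating (\ref{filode}) back from $L$ gives
\begin{equation}
|C'-1|+|W-1|\lesssim u^{13/8}+u^2(L-\bar l+1)\lesssim\bar k .
\end{equation}
The first two $l$-derivatives of $C'$ and $W$ obey the same bound by (\ref{filode}). For $l\le0$, the functions $C'-1$ and $W-1$ are smooth in $e^{2l}$ with derivatives $O(u)$. This proves (\ref{filk}). The two remaining estimates follow from $\dot U_u=\dot\omega+a/W$, with $W$ taken before normalization. That formula also gives $U_u(0)-U_u(r_1)\to-2$.

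\subsection{Arbitrary Halo}\label{s_halo}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let $(g,U)$ be any smooth static solution on its closure with $P>0$. No symmetry or weakness of the field is assumed. Split its density into smooth parts $\rho=\rho_v+\rho_d$, where the dark part $\rho_d$ is positive on the closure and the visible part $\rho_v$ may be zero.

It will be shown that for every sufficiently small $\eps>0$ there is a smooth static solution $(g_\eps,U_\eps)$ on $\Omega$ with the following properties.
\begin{itemize}
\item[(B1)] $P_\eps>0$ and $\rho_\eps=e^{2(U_\eps-U)}\rho_v$. In particular, $\rho_\eps\equiv0$ when $\rho_v=0$.
\item[(B2)] $g_\eps\to g$ uniformly, $U_\eps$ is uniformly bounded, and
$\|g_\eps-g\|_{W^{1,1}}+\|U_\eps-U\|_{W^{1,1}}\lesssim\eps^{1/2}$.
\item[(B3)] Outside a set of volume $O(\eps)$, the differences $g_\eps-g$ and $U_\eps-U$ and their first derivatives tend to zero uniformly.
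\end{itemize}

\paragraph{Inserting loops.} Cover $\R^3$ by a grid of cubes of side $\eps$. At the centre of each cube $\mathcal Q\subset\Omega$ place a coordinate circle $\Gamma$ of radius $\eps/4$. Its strength $u$ is defined by
\begin{equation}\label{strength}
4\pi u\,|\Gamma|=\int_{\mathcal Q}e^{-2U}\rho_d\,dV_g ,
\end{equation}
where $|\Gamma|$ is the length in $g$. Thus $u\asymp\eps^2$ and $r_1\asymp\eps^{3/2}$.

Let $r$ be the $g$-distance to $\Gamma$. On a tube $r\le c_0\eps$, with $c_0$ small and fixed, Fermi coordinates give $g=\delta+e$, where $|e|\lesssim r/\eps$ and $|\partial^je|\lesssim\eps^{-j}$. Outside these tubes, $r$ and $\bar r$ are understood to equal $\eps$.

Let $\beta$ now be a cutoff equal to one on $[0,\frac12]$ and zero on $[1,\infty)$. Fix the additive constant in $U_u$ by $U_u(r_1)=u\log(r_1/\eps)$. In each tube set
\begin{equation}
g_\eps=g+\beta(r/r_1)\,k,\qquad
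V=\beta\Big(\frac r{c_0\eps}\Big)\Big[u\log\frac r\eps+\beta\Big(\frac r{r_1}\Big)\Big(U_u-u\log\frac r\eps\Big)\Big].
\end{equation}
Elsewhere put $g_\eps=g$ and $V=0$, and let $U^0=U+V$. Denote by $P^0$ the stress of $(g_\eps,U^0)$. Denote by $\cR$ the right side of (\ref{Erho}) for this pair, minus $e^{-2U}\rho_v$.

\paragraph{Size of the errors.} For $r\le r_1/2$ one has $g_\eps=\delta+e+k$ and $U^0=U+U_u$. The right sides of (\ref{E}) are then those of the halo plus those of the filament, together with mixed terms. The mixed curvature terms are bounded by
\begin{equation}
|e|\big(|\partial^2k|+|\partial k|^2\big)+|\partial e||\partial k|+\big(|\partial^2e|+|\partial e|^2\big)|k|\lesssim\frac{\bar k}{\eps\bar r}.
\end{equation}
The mixed terms quadratic in $dU^0$ are $O(u/\bar r)$. Those in $\Delta U^0$, which enters only $\cR$, are $O(u/(\eps\bar r))$.

For $r\ge r_1/2$, the second derivatives of $g_\eps-g$ are $O(u^{1/8}|\log u|)$ and $|dV|\lesssim u^{1/4}$. The term $\Delta V$ is controlled there by (\ref{filout}) and $\Delta_g\log r=O(1/(\eps r))$. Altogether,
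\begin{equation}\label{errors}
P^0=\begin{cases}P+P_u+O(u|\log\bar r|/\bar r),& r\le r_1/2,\\ P+o(1),& r\ge r_1/2,\end{cases}
\qquad\quad |\cR|\lesssim1+\frac{\eps}{\bar r}.
\end{equation}

Although $\cR$ is not small, its average over each cube is. The region $r\le r_1$ contributes $O(\eps^2r_1)=O(\eps^{7/2})$ to $\int_{\mathcal Q}\cR\,dV_g$. Outside that region,
\begin{equation}
\cR=e^{-2U}\rho_d+2\Delta V-2\langle dU,dV\rangle-|dV|^2 .
\end{equation}
The last two terms integrate to $O(\eps^4)$. By the divergence theorem the second integrates to $-4\pi u|\Gamma|(1+O(r_1/\eps))$, which cancels the first by (\ref{strength}). Hence $\int_{\mathcal Q}\cR\,dV_g=O(\eps^{7/2})$.

Hardy's inequality in the planes normal to $\Gamma$ gives, for $1\le p<2$,
\begin{equation}\label{hardy}
\|\varphi/r\|_{L^p(\mathcal Q)}\lesssim\|\nabla\varphi\|_{L^p(\mathcal Q)}+\eps^{-1}\|\varphi\|_{L^p(\mathcal Q)} .
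\end{equation}
Let $\varphi$ vanish on $\partial\Omega$. In each cube, split $\varphi$ into its mean and a remainder, and apply (\ref{hardy}) with $p=1$ and Poincar\'e's inequality to the remainder. In cubes that meet $\partial\Omega$, the function $\cR$ is bounded and Poincar\'e's inequality applies directly, on a slightly larger cube. Summing gives
\begin{equation}\label{weak}
\Big|\int_\Omega\cR\varphi\,dV_g\Big|\lesssim\eps^{1/2}\|\varphi\|_{W^{1,1}} .
\end{equation}

\paragraph{Removing the density exactly.} Put $U_\eps=U^0-2\log\psi$. By (\ref{Erho}), the condition on $\rho_\eps$ in (B1) is equivalent to the linear equation
\begin{equation}\label{psi}
\Delta_{g_\eps}\psi-\langle dU^0,d\psi\rangle_{g_\eps}-\tfrac14\cR\psi=0 ,
\end{equation}
which is solved with $\psi=1$ on $\partial\Omega$.

Take $q=3/\eta$. The fixed operator $\Delta_g-\langle dU,d\,\cdot\,\rangle_g=e^U\dv_g(e^{-U}\nabla\,\cdot\,)$ is an isomorphism from $W^{1,q}_0$ to $W^{-1,q}$. The operator in (\ref{psi}) differs from it in three ways:
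\begin{itemize}
\item a divergence term with coefficients $O(u)$, which has norm $O(u)$;
\item a first-order term with coefficients $O(u/\bar r)$, which has norm $O(u/\eps)$ by (\ref{hardy}) with the exponent dual to $q$;
\item multiplication by $\cR/4$, which has norm $O(\eps^{1/2})$ by (\ref{weak}) and H\"older's inequality.
\end{itemize}
A Neumann series therefore yields a solution with $\|\psi-1\|_{W^{1,q}}\lesssim\eps^{1/2}$. It is smooth, and $\psi\to1$ uniformly since $q>3$.

On balls of radius comparable to $\bar r$, rescaled to unit size, the operator has leading coefficients bounded in $C^1$ and bounded lower-order coefficients. The local $W^{2,q}$ estimate, in its boundary version where necessary, gives
\begin{equation}\label{dpsi}
|d\psi|\lesssim\bar r^{\,-3/q}\|d\psi\|_{L^q}+\bar r\Big(1+\frac\eps{\bar r}\Big)\lesssim\eps^{1/2}\bar r^{\,-\eta}.
\end{equation}

\paragraph{Sign of the pressures.} The stress (\ref{EP}) contains only first derivatives of the potential. So (\ref{dpsi}) implies
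\begin{equation}
|P_\eps-P^0|\lesssim|d\psi|\big(|dU^0|+|d\psi|\big)\lesssim\eps^{1/2}\big(\bar r^{\,-2\eta}+u\,\bar r^{\,-1-\eta}\big).
\end{equation}
For $\bar r\ge u$ this tends to zero. For $\bar r\le u$ it is $O(\eps^{1/2})\,u\bar r^{\,-1-2\eta}$. The error $u|\log\bar r|/\bar r$ in (\ref{errors}) is likewise $o(1)\,u\bar r^{\,-1-2\eta}$. All errors are thus dominated by the positive lower bound on $P$ or by (\ref{filP}), and $P_\eps>0$. This proves (B1).

Finally, $|g_\eps-g|\lesssim u$ and $|V|\lesssim u\,(1+|\log(\bar r/\eps)|)\lesssim1$. The first derivatives of both are $O(u/\bar r)$. Together with the bounds on $\psi$, this gives (B2). It also gives (B3), because the tubes $r\le r_1$ have total volume $O(\eps)$.

\section{Phenomenology}\label{s_pheno}

The fields just constructed are strong only on very small sets. This section checks that typical test bodies and light rays are insensitive to those sets.

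\subsection{Orbital Motion}\label{s_orb}

Free motion of a particle of mass $m\ge0$, parametrized by $t$, is generated by the Hamiltonian
\begin{equation}
H=\big(e^{4U}g^{ij}\pi_i\pi_j+m^2e^{2U}\big)^{1/2}.
\end{equation}
Let $X$ and $X_\eps$ be the Hamiltonian vector fields of a halo and of its imitation from Sec.~\ref{s_halo}. Consider a compact set of initial data whose $X$-trajectories stay in $\Omega$, with nonzero momentum, for $0\le t\le t_1$. Let $\mathcal K$ be the closed $\alpha$-neighbourhood of these trajectories in phase space, with $\alpha$ small. By (B2), $\|X_\eps-X\|_{L^1(\mathcal K)}\lesssim\eps^{1/2}$.

Let $\xi$ and $\xi_\eps$ be trajectories with the same initial point, followed until their separation first reaches $\alpha$. Since $X$ is smooth, Gronwall's inequality gives
\begin{equation}
\sup|\xi_\eps-\xi|\lesssim\int|X_\eps-X|(\xi_\eps(t))\,dt .
\end{equation}
The flow of $X_\eps$ preserves phase-space volume. Integrating over initial data therefore yields
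\begin{equation}\label{measure}
\operatorname{vol}\Big\{\text{initial data with }\sup_{t\le t_1}|\xi_\eps-\xi|\ge\alpha\Big\}\lesssim\frac{\eps^{1/2}}{\alpha}.
\end{equation}

An example is the isothermal fluid sphere \cite{Tolman}, taken on any shell $r_a\le r\le r_b$. In the notation of Sec.~\ref{s_sph},
\begin{equation}
f=r^{v^2},\qquad h=\frac1{1+2v^2-v^4},\qquad \rho=\frac{hv^2(2-v^2)}{r^2},\qquad p_r=p_t=\frac{hv^4}{r^2},
\end{equation}
with $0<v<1$. Its circular orbits have speed exactly $v$ at every radius. By (\ref{measure}), spacetimes with $\rho\equiv0$ and $P>0$ reproduce the motion in this halo to any accuracy, over any given time, for all but an arbitrarily small fraction of orbits.

\subsection{Lensing}

In spherical symmetry a source with $\rho=0$ leaves the spatial metric unchanged. Its first-order deflection of light is thus half that of cold matter with the same rotation curve \cite{FV}. Neither of the new families has this deficit.

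For the halos, (\ref{measure}) applies with $m=0$. Deflection angles and travel times across $\Omega$ converge in measure to those of the original halo. The statement concerns rays, and not the magnification of infinitesimal bundles, which depends on second derivatives of the metric.

For the rings, (A3) says that away from the circles
\begin{equation}
ds^2=-(1+2\eps\Phi)\,dt^2+(1-2\eps\Phi)\,\delta+O(\eps^2).
\end{equation}
This is the usual weak field of cold matter. Finite sums of circles approximate the potential of any axisymmetric thin disc of finite mass, on compact sets off the disc. This includes Mestel's disc \cite{Mestel}, whose rotation curve is flat.

\subsection{Redshift}

The two constructions share one signature. By (A4) and Sec.~\ref{s_fil}, the lapse in a core is smaller than in its surroundings by a factor that tends to $e^{-2}$. Light emitted there has $1+z\to e^2$, however light the ring or loop may be.

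\section{Discussion}\label{s_disc}

The mechanism can be read off from (\ref{Erho}). A thin line of ordinary matter with $U\approx u\log r$ has $\int e^{-2U}\rho=4\pi u$ per unit length. For the filament this integral is zero, but
\begin{equation}
\int|dU|^2\approx2\pi u^2|\log r_0|\approx4\pi u
\end{equation}
per unit length. A term that is formally of second order has taken the place of the density, because the core radius is about $e^{-2/u}$.

This explains why there is no conflict with earlier arguments. The test of \cite{BK,FV} drops terms quadratic in the field, so what it measures is the sum of the density and this field contribution. The restrictions on backreaction found by Green and Wald \cite{GW} assume uniform convergence of the metric, which fails in the cores. The ring solutions also show that Lichnerowicz's theorem, by which a regular static asymptotically flat vacuum spacetime is flat, does not survive when vacuum is weakened to $\rho=0$ and the null energy condition.

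The results have definite limits. First, the dominant energy condition is violated, as it must be when $\rho=0$ and $P\ne0$. The stress is not purely radial, and it is defined through Einstein's equations. No matter action is proposed, and stability has not been studied.

Second, asymptotic flatness is proved for coplanar rings only. General halos are treated on bounded regions, which may be arbitrarily large. In neither case has the required smallness of $\eps$ been estimated numerically.

Third, for galactic field strengths $u$ is at most of order $10^{-6}$, and the cores are then far thinner than any length at which the classical theory can be trusted. The solutions settle what General Relativity and the null, weak and strong energy conditions allow. They are not offered as a realistic model of dark matter.

\section{Conclusion}\label{s_concl}

A static source with zero energy density and nonnegative pressure cannot be isolated if it is spherically symmetric, and the radial fluid of \cite{Konopka} is the borderline case. Without that symmetry, such sources form smooth, complete, asymptotically flat spacetimes of positive mass, with any number of concentric rings. Loops of the same kind of matter can replace all the dark density in any bounded static halo with positive pressure, while reproducing its orbits and light rays in measure.

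Pure stress can therefore account for the gravitational phenomenology of a static dark halo, including the bending of light. Excluding this possibility requires an additional assumption, such as the dominant energy condition or the weakness of the field on all scales.

\end{document}
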